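\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Pal}{{\tt{P}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Strong exchange in alternating subgroups]
{Strong exchange in alternating subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong exchange theorem of Brenti, Reiner and
Roichman for the alternating subgroup of a Coxeter group, using only the
Coxeter presentation.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro-section}

The elements of even length in a Coxeter system $(W,S)$ form its
{\it alternating subgroup} $W^+$. Singling out one $s_0 \in S$ provides $W^+$
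with the generators $(s_0s)^{\pm 1}$ for $s \in S \setminus \{s_0\}$.
Brenti, Reiner and Roichman found that when $s_0$ is {\it evenly-laced}, the odd
{\it palindromes} in these generators imitate reflections. Their main
theorem\footnote{Results of \cite{BRR} are numbered as in the arXiv version.}
\cite[Theorem 3.5.1]{BRR} says that the palindromes shortening an element $w$
are counted by its length, can be listed from any reduced word for it
(the {\it strong exchange property}), and suffice to recover $w$. The purpose of
this note is to derive all three assertions directly from the defining
relations of $W$.

Section~\ref{general-section} allows any $s_0$. It fixes notation and attaches
to each generator $a$ of $W^+$ an operator $\pi_a$ on subsets of $W^+$, called
a {\it toggle}. The toggles inherit from the generators every relation of the
shape $(ab)^m=e$.

Section~\ref{evenly-laced-section} takes $s_0$ to be evenly-laced. Every
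relation that needs checking then has this shape, so the toggles define an
action of $W^+$. The set of palindromes shortening $w$ is the image of the empty
set under $w$, and the three assertions (Theorem~\ref{main-theorem}) follow in
a few lines.

The method is the classical parity argument for Coxeter groups, usually
attributed to Tits; see \cite[Chap.~IV, \S 1.4]{Bou} and \cite[\S 1.3, 1.4]{BB}.
We use it in the set-valued form of Dyer's {\it reflection cocycle}
\cite{Dyer}. What is added here is the observation that this argument does not
need the generators to be involutions. It can therefore be run in $W^+$ itself,
whereas \cite{BRR} quotes its consequences for $W$ and then transfers them to
$W^+$. No result about reflections, reduced words or Bruhat order in $W$ is
used below. Section~\ref{comparison-section} compares the approaches.

\tableofcontents

\section{The general case}
\label{general-section}

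\subsection{Length and palindromes}

Let $W$ be the group with generators $S=\{s_0,s_1,\ldots,s_n\}$ and defining
relations
$$
(s_is_j)^{m_{ij}}=e \qquad \text{for } 0 \leq i \leq j \leq n
\text{ with } m_{ij}<\infty,
$$
where $m_{ii}=1$ and $m_{ij} \in \{2,3,\ldots,\infty\}$ for $i<j$. The subgroup
$W^+$ consists of the products of evenly many elements of $S$. Put
$$
r_i:=s_0s_i, \qquad R:=\{r_1,\ldots,r_n\}, \qquad A:=R \cup R^{-1}.
$$
As $s_is_0=r_i^{-1}$ and $s_is_j=r_i^{-1}r_j$ for $i,j \geq 1$, each element of
$W^+$ is a product of elements of $A$.

\begin{defn} \ \\
The {\it length} $\ell(w)$ of $w \in W^+$ is the least $d$ for which
$w=a_1\cdots a_d$ with all $a_k \in A$. A word $(a_1,\ldots,a_d)$ attaining this
minimum is {\it reduced}.\footnote{In \cite{BRR} the length is written both as
$\ell_{R \cup R^{-1}}(w)$ and as $\nu(w)$, the least number of letters other than
$s_0$ in a word for $w$ over $S$. To see that these agree, expand each $a_k$ into
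two letters of $S$, and conversely cut a word over $S$ into consecutive pairs. We
will not need $\nu$.}
A {\it palindrome} is an element $a_1 \cdots a_{h-1}a_ha_{h-1}\cdots a_1$ with
$h \geq 1$ and all $a_k \in A$. The {\it left-shortening palindromes} of $w$ form
the set
$$
\Pal_L(w):=\{\text{palindromes } p : \ell(pw)<\ell(w)\}.
$$
\end{defn}

Any word $(a_1,\ldots,a_d)$ over $A$, with product $w$, gives rise to palindromes
\begin{equation}
\label{pk-definition}
p_k:=a_1^{-1}\cdots a_{k-1}^{-1}\,a_k^{-1}\,a_{k-1}^{-1}\cdots a_1^{-1}
\qquad (1 \leq k \leq d),
\end{equation}
and cancellation shows that
\begin{equation}
\label{pk-shortens}
p_kw=a_1^{-1}\cdots a_{k-1}^{-1}\,a_{k+1}\cdots a_d.
\end{equation}

\subsection{Toggles}

Write $\sd$ for the symmetric difference of sets.

\begin{defn} \ \\
For $a \in A$, the {\it toggle} $\pi_a$ sends a subset $X \subseteq W^+$ to
$$
\pi_a(X):=\{a^{-1}\} \sd a^{-1}Xa^{-1}.
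$$
\end{defn}

In terms of elements, this says
\begin{align}
a^{-1} \in \pi_a(X) &\iff a \notin X, \label{flip-rule}\\
x \in \pi_a(X) &\iff axa \in X \qquad \text{for } x \neq a^{-1}.
\label{move-rule}
\end{align}
The bijection $x \mapsto a^{-1}xa^{-1}$ respects symmetric differences, so
iterating the definition along any word gives
\begin{equation}
\label{word-formula}
\pi_{a_1}\cdots\pi_{a_d}(X)=\{p_1\} \sd \cdots \sd \{p_d\} \sd
(a_1^{-1}\cdots a_d^{-1})\,X\,(a_d^{-1}\cdots a_1^{-1}).
\end{equation}

\begin{proposition}
\label{relation-prop}
If $a,b \in A$ and $m \geq 1$ satisfy $(ab)^m=e$, then $(\pi_a\pi_b)^m=\id$.
\end{proposition}
\begin{proof}
The element $c:=a^{-1}b^{-1}$ is conjugate to $(ab)^{-1}$, so $c^m=e$. Apply
\eqref{word-formula} to the word $(a,b,\ldots,a,b)$ with $2m$ letters. The last
term is $c^mX(ab)^{-m}=X$. Moreover $p_k=c^{k-1}a^{-1}$, so $p_{k+m}=p_k$ for
$1 \leq k \leq m$, and the singletons cancel in pairs.
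\end{proof}

In particular, taking $b=a^{-1}$ and $m=1$ shows that every toggle $\pi_a$ is a
bijection, with inverse $\pi_{a^{-1}}$.

\section{The case of an evenly-laced node}
\label{evenly-laced-section}

The node $s_0$ is called {\it evenly-laced} if each of $m_{01},\ldots,m_{0n}$ is
even or infinite. This hypothesis will enter at just one step, in order to read
$r_i^{m_{0i}}$ as $(r_ir_i)^{m_{0i}/2}$.

\subsection{Toggles revisited}

\begin{proposition}
\label{action-prop}
Let $s_0$ be evenly-laced. Then the toggles extend to an action
$w \mapsto \pi_w$ of $W^+$ on the set of its subsets.
\end{proposition}
\begin{proof}
We construct an action of all of $W$. The involution
$\sigma_0(X):=\{x^{-1} : x \in X\}$ satisfies
$\sigma_0\pi_a=\pi_{a^{-1}}\sigma_0$ by the definition of $\pi_a$. For
$i \geq 1$ put
$$
\sigma_i:=\sigma_0\pi_{r_i}=\pi_{r_i^{-1}}\sigma_0.
$$
For $1 \leq i \leq j \leq n$, whenever the exponents are finite,
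Proposition~\ref{relation-prop} gives
$$
(\sigma_i\sigma_j)^{m_{ij}}=(\pi_{r_i^{-1}}\pi_{r_j})^{m_{ij}}=\id,
\qquad
(\sigma_0\sigma_i)^{m_{0i}}=(\pi_{r_i}\pi_{r_i})^{m_{0i}/2}=\id.
$$
Hence $s_i \mapsto \sigma_i$ defines an action of $W$. In it, $r_i$ acts as
$\sigma_0\sigma_i=\pi_{r_i}$, and $r_i^{-1}$ acts as
$\sigma_i\sigma_0=\pi_{r_i^{-1}}$.
\end{proof}

Rule \eqref{flip-rule} now extends from generators to all palindromes.

\begin{proposition}
\label{palindrome-prop}
Let $s_0$ be evenly-laced. For every palindrome $p$ and every
$X \subseteq W^+$,
$$
p^{-1} \in \pi_p(X) \iff p \notin X.
$$
\end{proposition}
\begin{proof}
Induct on the number of letters in a palindromic word for $p$. If $p \in A$,
the claim is \eqref{flip-rule}. Otherwise $p=aqa$, where $a \in A$ and $q$ has a
shorter palindromic word. Since $p \neq a$, neither $p^{-1}$ nor $q$ equals
$a^{-1}$. Using \eqref{move-rule}, then induction, then \eqref{move-rule} again,
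$$
p^{-1} \in \pi_a\pi_q\pi_a(X)
\iff q^{-1} \in \pi_q\pi_a(X)
\iff q \notin \pi_a(X)
\iff p \notin X.
$$
As $\pi_a\pi_q\pi_a=\pi_p$, this is the claim.
\end{proof}

\subsection{The strong exchange property}

\begin{theorem}[{\cite[Theorem 3.5.1]{BRR}}]
\label{main-theorem}
Let $s_0$ be evenly-laced, and let $w \in W^+$.
\begin{enumerate}
\item[(a)] The set $\Pal_L(w)$ has exactly $\ell(w)$ elements.
\item[(b)] If $(a_1,\ldots,a_d)$ is any reduced word for $w$, then
$\Pal_L(w)=\{p_1,\ldots,p_d\}$, with $p_k$ as in \eqref{pk-definition}. Thus
the following conditions on a palindrome $p$ are equivalent:
\begin{enumerate}
\item[(i)] $\ell(pw)<\ell(w)$;
\item[(ii)] $p=p_k$ for some $k$;
\item[(iii)] $pw=a_1^{-1}\cdots a_{k-1}^{-1}\,a_{k+1}\cdots a_d$ for some $k$.
\end{enumerate}
\item[(c)] If $v \in W^+$ has $\Pal_L(v)=\Pal_L(w)$, then $v=w$.
\end{enumerate}
\end{theorem}
\begin{proof}
For every $w \in W^+$ and every reduced word for it, \eqref{word-formula} and
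\eqref{pk-shortens} give
\begin{equation}
\label{inclusions}
\pi_w(\emptyset) \subseteq \{p_1,\ldots,p_d\} \subseteq \Pal_L(w).
\end{equation}
Suppose that a palindrome $p$ is not in $\pi_w(\emptyset)$. Then
Proposition~\ref{palindrome-prop}, followed by \eqref{inclusions} for the
element $pw$, gives
$$
p^{-1} \in \pi_{pw}(\emptyset) \subseteq \Pal_L(pw).
$$
This means $\ell(w)<\ell(pw)$, so $p \notin \Pal_L(w)$. Therefore
\begin{equation}
\label{orbit-formula}
\pi_w(\emptyset)=\{p_1,\ldots,p_d\}=\Pal_L(w).
\end{equation}
This proves (b), conditions (ii) and (iii) being equivalent by
\eqref{pk-shortens}.

For (a), induct on $\ell(w)$, starting from $\Pal_L(e)=\emptyset$. If
$w \neq e$, write $w=au$ with $a \in A$ and $\ell(u)=\ell(w)-1$. By
\eqref{orbit-formula},
$$
\Pal_L(w)=\pi_a(\Pal_L(u))=\{a^{-1}\} \sd a^{-1}\Pal_L(u)\,a^{-1}.
$$
The two sets on the right are disjoint because $a \notin \Pal_L(u)$. Hence
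$|\Pal_L(w)|=1+|\Pal_L(u)|$.

For (c), the hypothesis says that $\pi_v(\emptyset)=\pi_w(\emptyset)$. Applying
$\pi_{v^{-1}}$ gives $\Pal_L(v^{-1}w)=\emptyset$, so $v^{-1}w=e$ by (a).
\end{proof}

\begin{example} \ \\
In type $B_3$, with $m_{01}=4$, $m_{02}=2$ and $m_{12}=3$, one has
$r_1^4=r_2^2=(r_1r_2)^3=e$. The two reduced words for
$w=r_1r_2r_1=r_2r_1^{-1}r_2$ list $\Pal_L(w)$ in opposite orders:
$$
\begin{array}{c|ccc}
\text{word} & p_1 & p_2 & p_3\\ \hline
(r_1,r_2,r_1) & r_1^{-1} & r_2r_1r_2 & r_2\\
(r_2,r_1^{-1},r_2) & r_2 & r_2r_1r_2 & r_1^{-1}
\end{array}
$$
\end{example}

\begin{remark} \ \\
Proposition~\ref{action-prop} fails whenever some $m_{0i}$ with $i \geq 1$ is
odd. In that case $r_i^{m_{0i}}=e$, but $\pi_{r_i}^{m_{0i}}(\emptyset)$ has odd
cardinality by \eqref{word-formula}.
\end{remark}

\begin{remark} \ \\
\label{general-group-remark}%
Let $G$ be any group presented by generators $R$ and relations of the shape
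$(ab)^m=e$ with $a,b \in R \cup R^{-1}$, and define length, palindromes and
toggles in $G$ as above. Proposition~\ref{relation-prop} shows at once that the
toggles define an action of $G$. The proofs of
Proposition~\ref{palindrome-prop} and Theorem~\ref{main-theorem} then apply to
$G$ unchanged. For $(G,R)=(W,S)$ the palindromes are the reflections, and one
gets back the classical strong exchange property.
\end{remark}

\subsection{Relation to earlier proofs}
\label{comparison-section}

The proof in \cite{BRR} moves the problem to $W$. It identifies $\ell$ with the
statistic $\nu$ (Proposition 2.2.3 there), and shows that $\nu$ is unchanged by
multiplication by $s_0$ and is monotone in Bruhat order (Propositions 2.3.6,
2.3.9). It next matches palindromes with certain reflections (Proposition
2.5.3). It then traps $\Pal_L(w)$ between $\{p_1,\ldots,p_d\}$ and a translate of
a set of reflections, and counts both bounds (Proposition 2.5.5). Assertion (c)
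takes a further induction with two cases, based on the reflection cocycle of
$W$; our toggles are the counterpart in $W^+$ of the recursion used in that
induction. These steps draw on the strong exchange property of $W$, the subword
property of Bruhat order, and the fact that all reduced words over $S$ for an
element contain $s_0$ equally often.

A second route goes through the subgroup $W'$ generated by the $s_i$ and
$s_0s_is_0$ for $i \geq 1$. For evenly-laced $s_0$ these are Coxeter generators
of $W'$, by a theorem of Gal \cite[Proposition 2.1]{Gal}; see also Bonnaf\'e and
Dyer \cite[Theorem 1.1]{BD}. One can then carry strong exchange from $W'$ to
$W^+$ along a bijection of words, like the one built for an even leaf in
\cite[\S 5.2]{BRR}. This needs the classical theorem, Gal's theorem and the
bijection.

Both routes begin where the classical proof ends. The argument above takes the
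place of the classical proof and of the transfer together.
Propositions~\ref{relation-prop}, \ref{action-prop} and \ref{palindrome-prop} are
modelled on \cite[Theorem 1.3.2]{BB}, and the proof of \eqref{orbit-formula} on
\cite[Theorem 1.4.3]{BB}. As Remark~\ref{general-group-remark} shows, the only
step specific to $W^+$ is the check in Proposition~\ref{action-prop}. Cocycles
with values in Boolean rings have been studied far beyond Coxeter groups by Dyer
\cite{DyerGroupoids}. His examples include the cyclic groups of even order,
which are the finite groups $W^+$ of this section with $n=1$.

\end{document}
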